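\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{{\bf Associative algebras and irreducible modules for
grading-restricted vertex algebras: a short proof and a correction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, uniform in $N\in\N\cup\{\infty\}$, of Huang's
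bijection between the irreducible lower-bounded generalized modules for a
grading-restricted vertex algebra $V$ and the irreducible nondegenerate
graded $A^{N}(V)$-modules. We also prove his criteria for the
irreducibility of a $V$-module $W$ in terms of the associated graded
space $Gr(W)$. The proof uses one spanning lemma and one direct product
of modules, and needs no universal or induced modules. We show that the
remaining assertion, that $W$ is completely reducible whenever $Gr(W)$
is, is false, and we replace it by a necessary and sufficient condition.
\end{abstract}

\section{Introduction}

The irreducible modules for a vertex operator algebra are classified by
their top levels, which are modules for the algebra of Zhu \cite{Z}. The
algebras of Dong, Li and Mason \cite{DLM2} and the bimodules of Dong and
Jiang \cite{DJ} describe the higher levels and the maps between them.
For a grading-restricted vertex algebra $V$, Huang \cite{H1} collected
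all levels into one associative algebra $A^{\infty}(V)$, with subalgebras
$A^{N}(V)$ for $N\in\N$. A lower-bounded generalized $V$-module $W$ has a
filtration $\{\Omega_{n}(W)\}_{n\in\N}$. The algebra $A^{\infty}(V)$ acts
on the associated graded space $Gr(W)=Gr^{\infty}(W)$, and $A^{N}(V)$
acts on its part $Gr^{N}(W)$ of degree at most $N$.

The main results of \cite{H1} compare $W$ with $Gr^{N}(W)$. Theorems 3.7
and 5.6 there state that, for $N=\infty$ and for finite $N$, irreducible
$V$-modules correspond bijectively to irreducible nondegenerate graded
$A^{N}(V)$-modules. Theorem 3.4 states that $W$ is irreducible, or
completely reducible, exactly when $Gr(W)$ is. Theorem 5.13 states the
same for $Gr^{N}(W)$ when $W$ has finite length and $N$ bounds the
differences of the real parts of the lowest weights.

In the present paper we prove all of these assertions except one, which
is false: complete reducibility of $Gr^{N}(W)$ does not imply that of
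$W$, even for $N=\infty$. The bijection is Theorem \ref{bij}. The
irreducibility criteria are Theorem \ref{irr} and Corollary \ref{fl}.
Examples \ref{ex1} and \ref{ex2} disprove the false implication, and
Theorem \ref{cr} contains the true implication together with a corrected
converse.

The proofs in \cite{H1} rest on the universal modules constructed in
\cite{H2} and on the results of \cite{H3} about their generators and
quotients, and they treat finite and infinite $N$ separately. The sequel
\cite{H4} lets $A^{\infty}(V)$ act on $W$ itself, again by means of the
universal modules. Xu \cite{X} obtains isomorphisms of categories for
twisted analogues of $A^{\infty}(V)$, starting from bimodules of the
Dong--Jiang type. We use none of these constructions. Our observation is
that $A^{\infty}(V)$ is defined as a quotient by the common annihilator
$Q^{\infty}(V)$ of all the spaces $Gr(W)$. The modules that have to be
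constructed are therefore already subquotients of a direct product of
modules, and they inherit the Jacobi identity from the factors. No
generators of $Q^{\infty}(V)$ are needed. (The generators conjectured in
\cite{H1} are in fact insufficient, by a result of Addabbo \cite{A}.)
Everything else follows from a spanning lemma, which reduces every $N$ to
$N=0$.

Several ingredients are known. Lemma \ref{prod} is the product formula of
\cite[Section 4]{DJ} and \cite[Theorem 2.4]{H1}; we include a proof. The
converse in Theorem \ref{irr} follows Huang's argument. Recovering an
irreducible graded module from its top level, and dividing by a largest
submodule to obtain one, go back to \cite{Z}; see \cite[Section 3]{LW}
for general graded algebras. Our use of truncation is modeled on the
passage from an algebra $A$ to $eAe$ \cite[Section 6.2]{G}, and the
direct product is modeled on Birkhoff's construction of free algebras
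\cite{B}. The proofs below assume only the axioms for modules, except
that Example \ref{ex2} uses lattice vertex operator algebras. We do not
revisit the comparison with the Zhu algebras or the finite
dimensionality theorem in Section 4 of \cite{H1}.

The paper is organized as follows. Section 2 constructs the algebras.
Section 3 studies irreducible graded modules. Section 4 proves the
bijection and the irreducibility criteria. Section 5 treats complete
reducibility.

\section{Associative algebras $A^{N}(V)$ and modules}

Fix a grading-restricted vertex algebra $V$ and let
$N\in\N\cup\{\infty\}$. By a {\it $V$-module} we mean a lower-bounded
generalized $V$-module. This is a space
$W=\coprod_{\lambda\in\C}W_{[\lambda]}$ with a vertex operator map $Y_{W}$
and operators $L(0)$, $L(-1)$. The space $W_{[\lambda]}$ is the
generalized $\lambda$-eigenspace of $L(0)$ and is $0$ for
$\Re\lambda\ll0$. The map $Y_{W}$ satisfies lower truncation, the
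identity property, the Jacobi identity and the $L(-1)$-derivative
property. Finally, the modes
$$o_{d}(v)=\res_{x}x^{-d-1}Y_{W}(x^{L(0)}v,x)\qquad(v\in V,\ d\in\Z)$$
satisfy
\begin{equation}\label{comm}
\begin{gathered}
{[L(0),L(-1)]}=L(-1),\qquad [L(0),o_{d}(v)]=d\,o_{d}(v),\\
[L(-1),o_{d}(v)]=o_{d+1}(L(-1)v).
\end{gathered}
\end{equation}
Submodules and module maps respect $L(0)$ and $L(-1)$. Irreducible
modules are nonzero.

For $n\in\Z$, let
$$\Omega_{n}(W)=\{w\in W\mid o_{d}(v)w=0\text{ for all }v\in V
\text{ and }d<-n\}.$$
This is $0$ for $n<0$, since $o_{0}(\one)=1$. Because the weights are
bounded below, $\Omega_{0}(W)\ne0$ when $W\neq0$, and the union
$\Omega_{\infty}(W)$ of the spaces $\Omega_{n}(W)$ is $W$.

For $u,v\in V$, $k,r\in\Z$ and $n,l\in\N$, put
\begin{align*}
u\circ_{l,r}v&=\res_{x}x^{r}(1+x)^{l}Y_{V}((1+x)^{L(0)}u,x)v,\\
u*_{knl}v&=\sum_{m=0}^{n}\binom{s}{m}u\circ_{l,s-m}v,
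\qquad\text{where }s=n-k-l-1.
\end{align*}

\begin{lemma}\label{prod}
For $w\in\Omega_{l}(W)$, we have
$o_{k-n}(u)\,o_{n-l}(v)w=o_{k-l}(u*_{knl}v)w$.
\end{lemma}

\begin{proof}
We may take $u$ and $v$ homogeneous. Let $p_{i}=o_{k-i}(u)o_{i-l}(v)w$,
which is $0$ for $i<0$. Apply the Jacobi identity
$$\sum_{j\ge0}\binom{a}{j}(u_{r+j}v)_{a+b-j}
=\sum_{j\ge0}(-1)^{j}\binom{r}{j}
\bigl(u_{a+r-j}v_{b+j}-(-1)^{r}v_{b+r-j}u_{a+j}\bigr)$$
to $w$, with $a=\wt u+l$, $b=\wt v-k-r-2$ and $r=s-m$. Since
$u_{a+j}w=0$, we get
$$o_{k-l}(u\circ_{l,s-m}v)w=\sum_{j\ge0}(-1)^{j}\binom{s-m}{j}p_{n-m-j}.$$
Multiply by $\binom{s}{m}$ and sum over $0\le m\le n$. For $0\le q\le n$,
the coefficient of $p_{n-q}$ is
$\binom{s}{q}\sum_{j}(-1)^{j}\binom{q}{j}=\delta_{q0}$. So the sum is
$p_{n}$.
\end{proof}

Taking $k<0$ in the lemma, and using (\ref{comm}), we obtain
\begin{equation}\label{filt}
\begin{gathered}
o_{d}(v)\Omega_{l}(W)\subset\Omega_{l+d}(W),\\
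L(0)\Omega_{l}(W)\subset\Omega_{l}(W),\qquad
L(-1)\Omega_{l}(W)\subset\Omega_{l+1}(W).
\end{gathered}
\end{equation}

Let $U^{N}(V)$ be the space of column-finite matrices with entries in $V$,
indexed by the natural numbers $k,l\le N$. Write $[v]_{kl}$ for the
matrix whose only entry is $v$, in position $(k,l)$. Huang's
nonassociative product is
$(\mathfrak{u}\diamond\mathfrak{v})_{kl}=\sum_{n}u_{kn}*_{knl}v_{nl}$.

\begin{defn}\label{gr}
A {\it graded $U^{N}(V)$-module} is a space
$M=\coprod_{0\le n\le N}M_{n}$ with operators $[v]_{kl}:M_{l}\to M_{k}$
depending linearly on $v$, $L(0):M_{n}\to M_{n}$, and
$L(-1):M_{n}\to M_{n+1}$ for $n<N$. We require that $M$ be a sum of
generalized eigenspaces of $L(0)$, with the real parts of the eigenvalues
bounded below, and that, wherever the operators are defined,
\begin{gather}
[\one]_{ll}=1_{M_{l}},\qquad
[u]_{kn}[v]_{nl}=[u*_{knl}v]_{kl},\label{r1}\\
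[L(0),L(-1)]=L(-1),\qquad [L(0),[v]_{kl}]=(k-l)[v]_{kl},\label{r2}\\
[v]_{k,l+1}L(-1)=L(-1)[v]_{k-1,l}-[L(-1)v]_{kl}.\label{r3}
\end{gather}
Here $[v]_{-1,l}=0$. Submodules and maps respect the grading and all the
operators. We write $[V]_{kl}E$ for the span of the vectors $[v]_{kl}e$
with $v\in V$, $e\in E$. The module $M$ is {\it nondegenerate} if
$[V]_{0l}m\ne0$ for every $l$ and every nonzero $m\in M_{l}$. For
$N'\le N$, the {\it truncation} $M^{\le N'}=\coprod_{n\le N'}M_{n}$ is a
graded $U^{N'}(V)$-module.
\end{defn}

Extend $[v]_{kl}$ by zero to the other summands of $M$, and let a matrix
act as the sum of its entries. By (\ref{r1}), this gives an algebra
homomorphism $U^{N}(V)\to\End M$.

Lemma \ref{prod}, (\ref{comm}) and (\ref{filt}) give two kinds of graded
$U^{\infty}(V)$-modules. In both, $[v]_{kl}$ acts as $o_{k-l}(v)$.

\begin{itemize}
\item For any $V$-module $W$, the space $Gr(W)$ with components
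$Gr_{n}(W)=\Omega_{n}(W)/\Omega_{n-1}(W)$. It is nondegenerate, because a
vector of $\Omega_{l}(W)$ killed by all $o_{-l}(v)$ lies in
$\Omega_{l-1}(W)$. We put $Gr^{N}(W)=Gr(W)^{\le N}$.

\item A $V$-module $W$ whose weights lie in $h+\N$ for some $h\in\C$, with
components $W_{n}=W_{[h+n]}\subset\Omega_{n}(W)$. On $W_{l}$, each
$o_{d}(v)$ is either $[v]_{l+d,l}$ or $0$. So for a fixed $h$, the
submodules and maps in the sense of Definition \ref{gr} are exactly the
$V$-submodules and $V$-module maps.
\end{itemize}

As in \cite{H1}, let $Q^{\infty}(V)$ be the set of matrices in
$U^{\infty}(V)$ that annihilate $Gr(W)$ for every $V$-module $W$, and let
$$A^{N}(V)=U^{N}(V)/(U^{N}(V)\cap Q^{\infty}(V)).$$
A {\it graded $A^{N}(V)$-module} is a graded $U^{N}(V)$-module annihilated
by $U^{N}(V)\cap Q^{\infty}(V)$.

\begin{thm}\label{alg}
$A^{N}(V)$ is an associative algebra with identity the class of
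$\one^{N}=\sum_{k\le N}[\one]_{kk}$, and $Gr^{N}(W)$ is a nondegenerate
graded $A^{N}(V)$-module for every $V$-module $W$.
\end{thm}

\begin{proof}
$Q^{\infty}(V)$ is an intersection of kernels of homomorphisms into
associative algebras. So it is an ideal containing all associators. By
(\ref{r1}) it also contains $\one^{N}\diamond\mathfrak{v}-\mathfrak{v}$
and $\mathfrak{v}\diamond\one^{N}-\mathfrak{v}$ for
$\mathfrak{v}\in U^{N}(V)$. The last assertion was shown above.
\end{proof}

\begin{rema}
Our nondegenerate graded $A^{N}(V)$-modules are those of Definitions 3.1
and 5.1 of \cite{H1}. Two points need comment.

First, the $L(-1)$-commutator relation is printed there with the same
indices in both terms of the commutator. Read literally with $v=\one$, it
would force $L(-1)=0$. The text before Definition 3.1 explains that the
relation meant is the one satisfied by the modes, and this is (\ref{r3}).

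Second, let $m\in M_{l}$ in a nondegenerate module in the sense of
\cite{H1}. Then $m-[\one]_{ll}m$ is killed by $[V]_{0l}$ and so is $0$.
Hence an infinite matrix $\mathfrak{v}$ acts on $m$ as
$\mathfrak{v}\diamond[\one]_{ll}$, which is the $l$-th column of
$\mathfrak{v}$ modulo $Q^{\infty}(V)$. Thus matrices act entrywise, as we
have assumed.
\end{rema}

\section{Irreducible graded modules}

We write $\gen{E}$ for the submodule generated by $E$.

\begin{lemma}\label{span}
Let $M$ be a graded $U^{N}(V)$-module and let $E\subset M_{l}$ be an
$L(0)$-stable subspace. Then
\begin{equation}\label{spanf}
\gen{E}_{n}=\sum_{k=0}^{n}L(-1)^{n-k}[V]_{kl}E\qquad(0\le n\le N).
\end{equation}
Consequently, if $N'\le N$ and $S$ is a submodule of $M^{\le N'}$, then
$\gen{S}^{\le N'}=S$.
\end{lemma}

\begin{proof}
Call the right-hand side $F_{n}$ and put $F_{-1}=0$, so that
$F_{n}=[V]_{nl}E+L(-1)F_{n-1}$. The sum of the $F_{n}$ lies in $\gen{E}$,
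contains $E$, and is stable under $L(0)$ and $L(-1)$. It remains to show
that $[u]_{jn}F_{n}\subset F_{j}$. By (\ref{r1}),
$[u]_{jn}[V]_{nl}E\subset F_{j}$. For $n>0$, (\ref{r3}) and induction on
$n$ give
$$[u]_{jn}L(-1)F_{n-1}\subset L(-1)F_{j-1}+F_{j}=F_{j}.$$
This proves (\ref{spanf}). For the last assertion, apply (\ref{spanf}) to
each $S_{l}$ and note that for $n\le N'$ only operators of $M^{\le N'}$
occur.
\end{proof}

\begin{prop}\label{top}
Let $M$ be an irreducible graded $U^{N}(V)$-module with $M_{0}\ne0$.
\begin{enumerate}
\item There is $h\in\C$ such that $L(0)=h+n$ on each $M_{n}$.
\item $[V]_{0l}m=M_{0}$ for every nonzero $m\in M_{l}$. In particular,
$M$ is nondegenerate.
\item $M^{\le N'}$ is irreducible for every $N'\le N$.
\item If $M'$ is an irreducible graded $U^{N}(V)$-module and
$M'_{0}\cong M_{0}$ as graded $U^{0}(V)$-modules, then $M'\cong M$.
\end{enumerate}
\end{prop}

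\begin{proof}
1. By (\ref{r2}), the operator $D$ that equals $L(0)-n$ on $M_{n}$ is an
endomorphism of $M$. It has a nonzero eigenspace, which must be $M$.

2. The line $\C m$ is $L(0)$-stable and generates $M$. Apply
(\ref{spanf}) with $n=0$.

3. If $S$ is a nonzero submodule of $M^{\le N'}$, then $\gen{S}=M$, so
$S=M^{\le N'}$ by Lemma \ref{span}.

4. Let $\Gamma\subset M_{0}\oplus M'_{0}$ be the graph of an isomorphism,
and form $\gen{\Gamma}\subset M\oplus M'$. By Lemma \ref{span},
$\gen{\Gamma}_{0}=\Gamma$. So $\gen{\Gamma}\cap M$ and
$\gen{\Gamma}\cap M'$ vanish in degree $0$, and by irreducibility they
vanish. The projections of $\gen{\Gamma}$ to $M$ and $M'$ are thus
injective and nonzero, hence isomorphisms.
\end{proof}

\begin{prop}\label{GrW}
An irreducible $V$-module $W$ has a weight $h$, its lowest weight, such
that all its weights lie in $h+\N$. With $W_{n}=W_{[h+n]}$, we have
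$\Omega_{n}(W)=\coprod_{j\le n}W_{j}$. Moreover,
$Gr^{N}(W)\cong W^{\le N}$, and this graded module is irreducible.
\end{prop}

\begin{proof}
The weight spaces in one class modulo $\Z$ span a submodule, which gives
the first assertion. So $W$ is an irreducible graded
$U^{\infty}(V)$-module with $W_{0}\ne0$, and it is nondegenerate by
Proposition \ref{top}. Hence $W_{j}\cap\Omega_{n}(W)=0$ for $j>n$. Since
$\Omega_{n}(W)$ is graded and contains $W_{j}$ for $j\le n$, the formula
for $\Omega_{n}(W)$ follows, and with it $Gr(W)\cong W$. Now use Part 3 of
Proposition \ref{top}.
\end{proof}

The next proposition takes the place of the universal modules.

\begin{prop}\label{exist}
For every irreducible graded $A^{0}(V)$-module $E$, there is an
irreducible $V$-module $W$ with $W_{0}\cong E$.
\end{prop}

\begin{proof}
Fix a nonzero $e\in E$. By Proposition \ref{top}, $E=[V]_{00}e$ and $L(0)$
acts on $E$ as a scalar $h$. Let $I=\{v\in V\mid[v]_{00}e\ne0\}$. For
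$v\in I$ we have $[v]_{00}\notin Q^{\infty}(V)$. So we can choose a
$V$-module $W^{v}$ and $w^{v}\in\Omega_{0}(W^{v})$ with
$o_{0}(v)w^{v}\ne0$. Form the external direct sum
$$P=\coprod_{n\in\N}P_{n},\qquad P_{n}=\prod_{v\in I}\Omega_{n}(W^{v}).$$
By (\ref{filt}), we can define $o_{d}(u):P_{n}\to P_{n+d}$ and
$L(-1):P_{n}\to P_{n+1}$ factor by factor, with $P_{n}=0$ for $n<0$. Let
$L(0)$ act on $P_{n}$ as $h+n$.

Then $P$ is a $V$-module. Lower truncation and the axioms involving the
operator $L(0)$ on $P$ follow from the grading. Each component of any
other axiom is a linear relation among operators of a single degree. On
$\Omega_{n}(W^{v})$, all its terms vanish outside a finite set that does
not depend on $v$. So the relation holds on $P_{n}$ because it holds on
each factor.

Let $w=(w^{v})_{v\in I}\in P_{0}$ and $R=\gen{\C w}$. By Lemma \ref{span},
$R_{0}=[V]_{00}w$. If $[u]_{00}w=0$, then $u\notin I$ by the choice of
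$w$, that is, $[u]_{00}e=0$. Hence $[u]_{00}w\mapsto[u]_{00}e$ is a
well-defined surjection $R_{0}\to E$. By (\ref{r1}) it is a map of graded
$U^{0}(V)$-modules, so its kernel $K$ is a maximal submodule of $R_{0}$.

Let $J$ be the sum of all submodules of $R$ whose degree $0$ part lies in
$K$. By Lemma \ref{span}, $\gen{K}$ is one of them, so $J_{0}=K$. A
submodule of $R$ strictly containing $J$ has degree $0$ part strictly
containing $K$. It therefore contains $R_{0}$ and equals $R$. Thus
$W=R/J$ is irreducible, and $W_{0}=R_{0}/K\cong E$.
\end{proof}

\section{Lower-bounded generalized $V$-modules and graded
$A^{N}(V)$-modules}

\begin{thm}\label{bij}
For every $N\in\N\cup\{\infty\}$, the assignment $W\mapsto Gr^{N}(W)$
induces a bijection from the equivalence classes of irreducible
lower-bounded generalized $V$-modules to the equivalence classes of
irreducible nondegenerate graded $A^{N}(V)$-modules.
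\end{thm}

\begin{proof}
The map is well defined by Theorem \ref{alg} and Proposition \ref{GrW}.
If $Gr^{N}(W)\cong Gr^{N}(W')$, then $W_{0}\cong W'_{0}$, and Part 4 of
Proposition \ref{top} with $N=\infty$ gives $W\cong W'$.

Let $M$ be an irreducible nondegenerate graded $A^{N}(V)$-module.
Nondegeneracy gives $M_{0}\ne0$. So $M_{0}$ is an irreducible graded
$A^{0}(V)$-module by Part 3 of Proposition \ref{top}. Proposition
\ref{exist} provides an irreducible $W$ with $W_{0}\cong M_{0}$, and Part
4 of Proposition \ref{top} gives $Gr^{N}(W)\cong M$.
\end{proof}

If $X$ is a submodule of a $V$-module $W$, then
$\Omega_{n}(X)=X\cap\Omega_{n}(W)$. So $Gr^{N}(X)$ is a submodule of
$Gr^{N}(W)$, and it is nonzero if $X$ is. If $Gr_{n}(X)=Gr_{n}(W)$, then
$\Omega_{n}(W)\subset X+\Omega_{n-1}(W)$. By induction on $n$,
\begin{equation}\label{lift}
Gr^{N}(X)=Gr^{N}(W)\quad\Longrightarrow\quad\Omega_{N}(W)\subset X.
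\end{equation}

\begin{thm}\label{irr}
A $V$-module $W$ is irreducible if and only if $Gr^{N}(W)$ is irreducible
and $\Omega_{N}(W)$ generates $W$. In particular, $W$ is irreducible if
and only if $Gr(W)$ is.
\end{thm}

\begin{proof}
The conditions are necessary by Proposition \ref{GrW}. If they hold and
$X$ is a nonzero submodule of $W$, then $Gr^{N}(X)=Gr^{N}(W)$, so $X=W$ by
(\ref{lift}). For the last assertion, recall that $\Omega_{\infty}(W)=W$.
\end{proof}

\begin{cor}\label{fl}
Let $W$ have finite length, and suppose that the real parts of the lowest
weights of its composition factors differ by at most $N\in\N$. Then
$\Omega_{N}(W)$ generates $W$. Hence $W$ is irreducible if and only if
$Gr^{N}(W)$ is.
\end{cor}

\begin{proof}
Let $b$ be the least of these real parts. All weights of $W$ have real
part at least $b$, so $W_{[\lambda]}\subset\Omega_{N}(W)$ whenever
$\Re\lambda\le b+N$. Thus $W/\gen{\Omega_{N}(W)}$ has no weight with real
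part at most $b+N$. Every composition factor of $W$ has such a weight, so
this quotient is $0$.
\end{proof}

\begin{rema}
In Theorem 5.13 of \cite{H1}, $V$ is a M\"{o}bius vertex algebra and $W$
also carries an operator $L(1)$. This operator is taken there to map
$\Omega_{n}(W)$ into $\Omega_{n-1}(W)$, so that it acts on $Gr(W)$. (For
modules for a vertex operator algebra, this follows from (\ref{filt}).)
Requiring submodules to be $L(1)$-stable changes nothing. By the
commutator formulas for $L(1)$, an $L(1)$-stable subspace of $W$ or of
$Gr^{N}(W)$ generates an $L(1)$-stable submodule. Every nonzero submodule
of either meets $\Omega_{0}(W)$, which $L(1)$ kills. So the two notions of
irreducibility agree, as do the two notions of generation by
$\Omega_{N}(W)$, and the proof of Corollary \ref{fl} applies unchanged.
\end{rema}

\section{Complete reducibility}

The functor $Gr$ splits certain nonsplit extensions.

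\begin{prop}\label{split}
Let $0\to X\to W\to Z\to0$ be an exact sequence of $V$-modules. Suppose
that $X$ and $Z$ are irreducible and that their lowest weights satisfy
$h_{X}-h_{Z}\in\Z_{+}$. Then $Gr^{N}(W)\cong Gr^{N}(X)\oplus Gr^{N}(Z)$.
In particular, $Gr^{N}(W)$ is completely reducible for every
$N\in\N\cup\{\infty\}$.
\end{prop}

\begin{proof}
The weights of $W$ lie in $h_{Z}+\N$, so $\Omega_{n}(W)$ contains
$W_{[h_{Z}+j]}$ for $j\le n$. By Proposition \ref{GrW}, the map
$\Omega_{n}(W)\to\Omega_{n}(Z)$ is therefore onto. Its kernel is
$\Omega_{n}(X)$. Hence
$$0\to Gr^{N}(X)\to Gr^{N}(W)\to Gr^{N}(Z)\to0$$
is exact. The endomorphism of $Gr^{N}(W)$ that equals $L(0)-n$ in degree
$n$ acts on the two ends as the distinct scalars $h_{X}$ and $h_{Z}$. Its
eigenspaces split the sequence.
\end{proof}

\begin{exam}\label{ex1}
Let $V=\C[\epsilon]/(\epsilon^{2})$, with $Y_{V}(u,x)v=uv$, $L(-1)=0$,
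$\wt\one=0$ and $\wt\epsilon=1$. This is a grading-restricted vertex
algebra. The only nonzero proper submodule of $W=V$ is $\C\epsilon$, so
$W$ is not completely reducible. But $Gr(W)$ is completely reducible by
Proposition \ref{split}.

One can also see this directly. No mode lowers the weight, so
$Gr(W)=Gr_{0}(W)=\C\one\oplus\C\epsilon$. Multiplication by $\epsilon$ is
the mode $o_{1}(\epsilon)$, which takes $Gr_{0}(W)$ to $Gr_{1}(W)=0$. So
both lines are submodules of $Gr(W)$.

This disproves one implication in Theorem 3.4 of \cite{H1}. The proof
given there asserts that the submodule obtained by lifting a summand of
$Gr(W)$ has its associated graded space inside that summand. This fails
for the summand $\C\one$.
\end{exam}

\begin{exam}\label{ex2}
The same implication fails for vertex operator algebras, and under the
hypothesis on lowest weights in Theorem 5.13 of \cite{H1}. In this example
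the operators $L(n)$ on modules are the modes of the conformal vector.
Take the lattice vertex operator algebra $V_{\Z\alpha}$ with
$(\alpha,\alpha)=2$, and let
$$V=V_{2\Z\alpha}\oplus\epsilon V_{\alpha+2\Z\alpha}
\subset V_{\Z\alpha}\otimes\C[\epsilon]/(\epsilon^{2}),$$
where now $\wt\epsilon=0$. Then $V$ is a vertex operator algebra with the
ideal $X=\epsilon V_{\alpha+2\Z\alpha}$.

The irreducible $V_{2\Z\alpha}$-modules are the spaces
$V_{j\alpha/4+2\Z\alpha}$ for $-3\le j\le4$, with lowest weights
$j^{2}/16$ \cite{D,DLM1}. So $X$ and $V/X$ are irreducible $V$-modules
with lowest weights $1$ and $0$. A complement to $X$ would contain $\one$,
which generates $V$. Thus $V$ has length $2$ and is not completely
reducible. But every $Gr^{N}(V)$ is completely reducible by Proposition
\ref{split}.

To check the hypothesis on lowest weights, let $W$ be an irreducible
$V$-module. By Lemma \ref{prod}, the images of the modes of elements of
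$X$ span a submodule of $W$, and any product of two such modes is $0$. So
$X$ acts as $0$, and the lowest weight of $W$ lies in $[0,1]$. The
hypothesis therefore holds for every $N\ge1$.
\end{exam}

In both examples, an operator that raises the weight produces a nonzero
vector of $\Omega_{0}(W)$. This is the only obstruction. Let $W_{+}$ be
the sum of $L(-1)W$ and the spaces $o_{d}(v)W$ for $v\in V$ and $d>0$.

\begin{thm}\label{cr}
A $V$-module $W$ is completely reducible if and only if $Gr^{N}(W)$ is
completely reducible, $\Omega_{N}(W)$ generates $W$, and
$\Omega_{0}(W)\cap W_{+}=0$. The second condition is automatic for
$N=\infty$ and under the hypotheses of Corollary \ref{fl}.
\end{thm}

\begin{proof}
The three conditions hold for irreducible modules by Proposition
\ref{GrW}, and they pass to direct sums.

Conversely, assume the three conditions and write
$Gr^{N}(W)=\coprod_{\mu}M^{\mu}$ with each $M^{\mu}$ irreducible. By
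nondegeneracy and Proposition \ref{top},
$E^{\mu}=M^{\mu}_{0}\subset\Omega_{0}(W)$ is an irreducible graded
$U^{0}(V)$-module on which $L(0)$ is a scalar $h$. Let $W^{\mu}$ be the
submodule of $W$ generated by $E^{\mu}$. Apply Lemma \ref{span} to
$\coprod_{n\in\Z}W_{[h+n]}$, graded by weight. It shows that $W^{\mu}$ is
spanned by the spaces $L(-1)^{p}o_{d}(v)E^{\mu}$. These vanish for $d<0$,
so $W^{\mu}\subset E^{\mu}+W_{+}$. The third condition now gives
$\Omega_{0}(W^{\mu})=E^{\mu}$.

A nonzero submodule of $W^{\mu}$ meets $\Omega_{0}(W^{\mu})=E^{\mu}$
nontrivially, hence contains $E^{\mu}$ and equals $W^{\mu}$. So $W^{\mu}$
is irreducible. Let $X=\sum_{\mu}W^{\mu}$. Then $Gr^{N}(X)$ contains each
$E^{\mu}$ and hence each $M^{\mu}$. By (\ref{lift}) and the second
condition, $X=W$. Being a sum of irreducible submodules, $W$ is a direct
sum of some of them.
\end{proof}

\end{document}
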